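\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage[english]{babel}
\evensidemargin=\oddsidemargin
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\STr}{\operatorname{STr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sres}{\operatorname{sres}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\begin{center}
{\Large\textbf{Power and Logarithmic Singularities\\ of Yang--Mills Effective Action in All Loops}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the structure of singularities of the four-dimensional Yang--Mills effective action in all loops, for a family of covariant quasi-local cutoffs on a torus. The $(n+1)$-loop correction has a complete expansion in $\Lambda^{2i}\ln^j\Lambda$, and its field-dependent singular terms satisfy $i+j\leqslant n$. For each $i\geqslant1$ we compute the coefficient with $i+j=n$. It is non-local, and it is non-zero for every probabilistic averaging. This answers three questions of Ivanov and Kharuk. We also show that one counter-vertex removes all field-dependent power singularities.
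\end{abstract}
\tableofcontents

\section{Introduction}
The background field method \cite{Abbott} presents the Yang--Mills effective action as a sum of diagrams built from Green's functions in an external field $B$. Ordered exponentials are a natural tool for studying these diagrams, since they move all lines to the Fock--Schwinger gauge \cite{Shore}. In this way Ivanov and Kharuk \cite{IK} showed that, for a covariant regularization, the $(n+1)$-loop correction $W_n[B,\Lambda]$ can be written through the field strength and its covariant derivatives. That result does not control the limit $\Lambda\to+\infty$, and they posed three questions. Do the singularities depend on the Green's function away from the diagonal (its ``out'' part)? Do they depend on its non-local part? Which powers and logarithms of $\Lambda$ occur? They conjectured that $W_n$ contains only $\ln^j\Lambda$ with $j\leqslant n$.

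The available cutoff results concern low orders. The two-loop correction was computed in \cite{IK20,IK22}, and the three-loop diagrams with two quartic vertices in \cite{IK24}. The closest work is the recent paper \cite{IK26}, which treats the first two quantum corrections for quasi-local averaging, including power singularities, non-local singular parts, and counter-vertices. We claim no novelty for the existence of such terms in two loops.

Here we answer the three questions for every $n$. We prove that the field-dependent singularities of $W_n$ are $\Lambda^{2i}\ln^j\Lambda$ with $i+j\leqslant n$, and we find the coefficient of the highest logarithm at every positive power. For instance, for $n\geqslant3$,
\begin{equation}\label{intro}
W_n[B,\Lambda]=\frac{(-1)^{n+1}}{2n}\,\kappa^n\Lambda^{2n}\Tr G_1^{\,n}+O(\Lambda^{2n-2}\ln\Lambda),
\end{equation}
where $G_1$ is the Green's function of the gauge field and $\kappa>0$ for any probabilistic averaging. So the conjectured bound on logarithms holds, while the conjectured absence of powers fails in every order. The conjecture becomes true after one counter-vertex is added.

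The tools come from earlier work. The sector decomposition is due to Hepp \cite{Hepp}, and general expansions of diagrams on manifolds were studied in \cite{Costello,BF,DZ}. The flow equation is that of \cite{Pol,Wet}. The principle that leading logarithms, including those multiplying a quadratic divergence, follow from one-loop data appears in \cite{EJ,BC}. The only result on Yang--Mills renormalization that we quote is the classical form of the one-loop counterterms.

Section \ref{sec2} fixes the notation and the regularization. Section \ref{sec3} contains four lemmas on kernels and diagrams. In Section \ref{sec4} we prove the main theorem and return to the three questions. The Conclusion discusses the case of $\mathbb{R}^4$ and the limits of the result.

\section{Ordered exponentials and regularization}\label{sec2}
Let $\mathfrak g$ be a compact simple Lie algebra and $\mathsf G$ its adjoint group. In an orthonormal basis the structure constants satisfy $f^{acd}f^{bcd}=c_2\delta^{ab}$. Let $X$ be a flat four-dimensional torus, which serves as a volume regularization. Let $B$ be a smooth connection in a principal $\mathsf G$-bundle over $X$, with field strength $F$ and covariant derivative $D_\mu=\partial_\mu+\ad B_\mu$. No equation of motion is assumed. We put
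\begin{equation}
W_{-1}[B]=\frac14\int_XF^a_{\mu\nu}F^a_{\mu\nu},\qquad
M_0=-D_\mu D_\mu,\qquad M_{1\mu\nu}=M_0\delta_{\mu\nu}-2\ad F_{\mu\nu}.
\end{equation}
We write $D$ for the map $c\mapsto D_\mu c$ and $D^*$ for its adjoint. Then $M_1-DD^*$ is the Hessian of $W_{-1}$, and
\begin{equation}\label{inter}
(M_1D-DM_0)_\mu=-\ad(D_\nu F_{\nu\mu}).
\end{equation}

A Green's function $G_\alpha$, $\alpha=0,1$, is a real symmetric operator such that $M_\alpha G_\alpha-1$ has a smooth kernel. The \emph{standard} choice inverts $M_\alpha$ on the orthogonal complement of its zero modes and vanishes on them. Any smooth symmetric kernel may be added to it. We omit $\alpha$ in formulae that hold for both values.

For close points, let $\Phi(x,y)$ be the ordered exponential along the straight segment. We need two of its properties, see \cite[Lemmas 3 and 4]{IK}. First, $\Phi$ preserves the structure constants, so it cancels at the vertices of a diagram. Second, for a section $\chi$ put $\chi^z(\eta)=\Phi(z,z+\eta)\chi(z+\eta)$. This function has the Taylor series $\sum_k(\eta\cdot D)^k\chi(z)/k!$, and the same gauge transformation turns $B_\mu(z+\eta)$ into the Fock--Schwinger connection
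\begin{equation}\label{FS}
f_\mu(\eta,z)=\int_0^1t\,\eta^\nu F^z_{\nu\mu}(t\eta)\,dt.
\end{equation}
All Taylor series below are asymptotic, so analyticity is not required.

Let $\varphi=(a,c,\bar c)$ denote the gauge fluctuation and the ghosts. We assign dimension one to $\varphi$ and $D$, and dimension two to $F$. A \emph{local functional of dimension $d$} is the integral over $X$ of a polynomial of dimension $d$ in $F$, $\varphi$, and their covariant derivatives. The polynomial must have ghost number zero and be invariant under $\mathsf G$ and $O(4)$. Its coefficients must not depend on $B$, $X$, or $G$. A non-zero local functional has the following properties.
\begin{itemize}
\item[(L1)] Its dimension is even and non-negative, because $-1\in O(4)$.
\item[(L2)] If it does not contain $\varphi$, then $d\neq2$. It is a multiple of $\Vol X$ for $d=0$ and of $W_{-1}$ for $d=4$.
\item[(L3)] If it is at least quadratic in $\varphi$, then $d\geqslant2$. For $d=2$ it is a multiple of $\|a\|^2$, provided that $\bar c$ enters only through $D\bar c$.
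\end{itemize}

We now introduce the cutoff. Let $\mathcal P$ be the set of functions
\begin{equation}\label{PW}
\phi(\lambda)=\int_{\mathbb R}w(t)\cos(t\sqrt\lambda)\,dt,\qquad w\in C_0^\infty(\mathbb R)\ \text{real and even}.
\end{equation}
By the Paley--Wiener theorem, $\phi\in\mathcal P$ exactly when $\phi(p^2)$ is the Fourier transform of a real radial function from $C_0^\infty(\mathbb R^4)$, with the same radius of support as $w$. The set $\mathcal P$ is closed under products and differentiation. Fix $\rho_0,\rho_1\in\mathcal P$ whose kernels $\Omega_0,\Omega_1$ are supported in the unit ball and have integral one. Put $r(\lambda)=(\rho(\lambda)-1)/\lambda$ and
\begin{equation}\label{reg}
G^\Lambda=G+\Lambda^{-2}r(M/\Lambda^2).
\end{equation}
If $MG=1$, then $G^\Lambda=\rho(M/\Lambda^2)G$. This is a covariant version, with a smooth kernel, of the quasi-local averaging of \cite{Iv22,IK26}. We call it \emph{probabilistic} if $\Omega_1\geqslant0$. The kernel of $G^\Lambda$ is smooth, because $MG^\Lambda$ is a smoothing operator.

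Finally, consider the action in the background Feynman gauge,
\begin{equation}\label{S}
S=g^{-2}W_{-1}[B+ga]+\tfrac12\|D^*a\|^2+\big(D\bar c,\,Dc+g[a,c]\big).
\end{equation}
Its quadratic part is $S_2=\frac12(a,M_1a)+(\bar c,M_0c)$. Let $V$ be the sum of its cubic and quartic parts. For a pair $P$ of gauge and ghost lines, let
\[
\Gamma[\varphi;P]=V+\tfrac12\STr\ln(1+PV'')+\ldots
\]
be the generating functional of one-particle irreducible diagrams, and let $\Gamma^{(N)}$ be its $N$-loop part. Here $\STr$ is the supertrace, and primes denote derivatives in $\varphi$. The quantum corrections are
\begin{equation}
g^{2n}W_n[B,\Lambda]=\Gamma^{(n+1)}[0;G^\Lambda],\qquad n\geqslant1.
\end{equation}
All series in $g$ are formal, so each statement involves finitely many diagrams.

\section{Properties of diagrams}\label{sec3}
We begin with the short-distance form of the averaging operator. The use of the wave equation here follows \cite{CGT}.

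\begin{lemma}\label{lem1}
Let $\phi\in\mathcal P$, with $w$ supported in $[-\varrho,\varrho]$. The kernel of $\phi(s^2M)$ vanishes for $|x-y|>\varrho s$. For small $s>0$ and $x,y$ close to $z$,
\begin{equation}\label{kernel}
\Phi(z,x)\,\phi(s^2M)(x,y)\,\Phi(y,z)=s^{-4}H\Big(z,\,y-z,\,\frac{x-y}{s},\,s\Big),
\end{equation}
where $H(z,\eta,u,s)$ is smooth up to $s=0$ and vanishes for $|u|>\varrho$. Its Taylor coefficient of total degree $k$ in $(\eta,s)$ is a universal polynomial of dimension $k$ in $F(z)$ and its covariant derivatives, with coefficients depending on $u$. After $q$ covariant derivatives are applied to the kernel, the same holds with $s^{-4-q}$ in place of $s^{-4}$.
\end{lemma}
\begin{proof}
Put $y=z+\eta$ and $x=y+su$. In the gauge \eqref{FS} the operator $s^2M_\alpha$ becomes
\[
\widetilde M=-\big(\partial_u+s\ad f(\eta+su,z)\big)^2-2\alpha s^2\ad F^z(\eta+su).
\]
It is smooth in $(z,\eta,s)$, including $s=0$. Let $E(t,u)$ solve $(\partial_t^2+\widetilde M)E=0$ with $E(0)=\delta(u)$ and $\partial_tE(0)=0$. Then $H=\int w(t)E(t)\,dt$.

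The principal part of this equation is the flat wave operator. Hence $E$ is supported in $|u|\leqslant|t|$. By the energy estimate, $E$ is a smooth function of $(z,\eta,s)$ with values in continuous functions from $[-\varrho,\varrho]$ to a fixed Sobolev space of negative order. Since $\widetilde M^kH=(-1)^k\int w^{(2k)}E\,dt$ for all $k$, elliptic regularity shows that $H$ is smooth in all variables.

Duhamel's formula expresses the Taylor coefficients of $H$ through free wave propagators and the Taylor coefficients of $\widetilde M$. By \eqref{FS}, the term of degree $k$ in $\widetilde M$ has dimension $k$, so the same is true for $H$. Finally, covariant derivatives in $x$ and $y$, multiplied by $s$, act as $\partial_u+s\ad f$ and $s\partial_\eta-\partial_u-s\ad f$. Both preserve the equality of degree and dimension.
\end{proof}

Let $\ell>0$ be a small auxiliary length. Differentiating \eqref{reg}, we get
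\begin{equation}\label{slices}
G^\Lambda-G^{1/\ell}=\int_{1/\Lambda}^\ell C_s\frac{ds}{s},\qquad
P_\ell:=G-G^{1/\ell}=\int_0^\ell C_s\frac{ds}s,\qquad C_s=-2s^2\rho'(s^2M).
\end{equation}
Lemma \ref{lem1} applies to $C_s$ with $\varrho=1$. In particular, $G^\Lambda(x,y)=G(x,y)$ for $|x-y|>1/\Lambda$. So the regularization is covariant and changes the Green's function only near the diagonal, as required in \cite{IK}. We interpolate between the short-range line and the full one by
\begin{equation}\label{line}
P=G^\Lambda-(1-\tau)G^{1/\ell},\qquad 0\leqslant\tau\leqslant1,\quad 0<\ell\leqslant\ell_0.
\end{equation}
The number $\ell_0$ depends on the order in $g$. It is chosen so that, at $\tau=0$, every diagram of that order is confined to a small ball. We write $L=\ln(\Lambda\ell)$. For a function with an expansion in powers of $\ell$ and $\ln(\mu\ell)$ as $\ell\to+0$, where $\mu>0$ is fixed, $\langle\,\cdot\,\rangle$ denotes its constant term.

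\begin{lemma}\label{lem2}
For smooth $\varphi$ and the line \eqref{line}, there is a complete asymptotic expansion
\begin{equation}\label{exp}
\Gamma^{(N)}[\varphi;P]\sim\sum_{i,j}\Gamma^{(N)}_{i,j}(\ell,\tau)\,\Lambda^{2i}L^j,\qquad\Lambda\to+\infty.
\end{equation}
Here $2i\in\mathbb Z$ and $j\geqslant0$, and both are bounded above in each order in $g$. The expansion is uniform in $\tau$ and locally uniform in $\ell>0$. The corresponding expansion of $\Gamma''$ holds in the sense of continuous operators on smooth sections. Moreover, $\ell^{4-2i}\Gamma^{(N)}_{i,j}(\ell,0)$ is smooth on $[0,\ell_0]$, and its Taylor coefficient at $\ell^d$ is a local functional of dimension $d$.
\end{lemma}
\begin{proof}
Let $\tau=0$. Take a connected diagram with $E\geqslant1$ lines and insert \eqref{slices} in each line. Split the domain of the scales into $E!$ sectors. In the sector $s_1\leqslant\ldots\leqslant s_E$ put
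\[
s_e=\ell\beta_e\beta_{e+1}\cdots\beta_E,\qquad\beta\in[0,1]^E,\qquad\beta_1\cdots\beta_E\geqslant\theta:=(\Lambda\ell)^{-1}.
\]
Go through the lines in increasing order and keep those that do not close a cycle. This gives a spanning tree. Choose a root vertex $z$, and for each tree line write the difference of its ends as $s_eu_e$, with $|u_e|\leqslant1$. Every vertex then has the form $z+\sum\pm s_eu_e$. A line $e'$ outside the tree closes a cycle of tree lines $e<e'$. So the difference of its ends, divided by $s_{e'}$, equals $\sum\pm\beta_e\cdots\beta_{e'-1}u_e$. Thus all arguments of the functions $H$ are polynomials in $(\beta,\ell,u)$.

Pass to the gauge \eqref{FS} centred at $z$. The ordered exponentials cancel at the vertices. After integration over the $u_e$, the sector contributes
\begin{equation}\label{sector}
\ell^{d_0-4}\int_Xd^4z\,J(\theta),\qquad
J(\theta)=\int_{\beta_1\cdots\beta_E\geqslant\theta}\psi(z,\beta,\ell)\prod_e\beta_e^{-\gamma_e-1}d\beta_e,
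\end{equation}
where $\gamma_e\in\mathbb Z$, and $\psi$ is smooth for $\beta\in[0,1]^E$, $\ell\in[0,\ell_0]$. The number $d_0$ counts the legs and the derivatives acting on them. To check the power of $\ell$, let the diagram have $n_V$ vertices and $q$ derivatives on its lines. Each vertex has dimension four, so $4n_V=2E+q+d_0$. Hence the power is $4(n_V-1)-2E-q=d_0-4$. By Lemma \ref{lem1}, the Taylor coefficient of $\psi$ at $\ell^k$ is a universal polynomial of dimension $d_0+k$. It is invariant, since the construction commutes with $\mathsf G$ and $O(4)$.

For large $\operatorname{Re}\zeta$ we have
\[
\int_0^1\theta^{\zeta-1}J(\theta)\,d\theta=\frac1\zeta\int_{[0,1]^E}\psi\prod_e\beta_e^{\zeta-\gamma_e-1}d\beta_e.
\]
Repeated integration by parts in each $\beta_e$ continues the right hand side meromorphically. Its poles lie at integers and have order at most $E+1$. It is $O(|\zeta|^{-2})$ at infinity in vertical strips. Shifting the contour in the inverse Mellin transform to the left gives an expansion of $J$ in $\theta^{-2i}\ln^j\theta$. The coefficients and remainders are linear in $\psi$ and are bounded by finitely many of its $\beta$-derivatives. Therefore the expansion may be differentiated in $z$, and in $\ell$ at fixed $\theta$. Since $\theta^{-2i}=\Lambda^{2i}\ell^{2i}$, this proves \eqref{exp} at $\tau=0$ and the last assertion.

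For $\Gamma''$, place the root at the vertex with the free leg and omit the integration over $z$. For $\tau\neq0$, expand in $\tau$ and treat the smooth lines $G^{1/\ell}$ as part of the test function. The remaining diagram may be disconnected, and the same argument applies with a spanning forest and one root in each component.
\end{proof}

The bounds on $i$ and $j$ given by this proof are crude. To sharpen them we use the flow equation \cite{Pol,Wet}. Cutting a line of an irreducible diagram leaves a chain of irreducible blocks, so
\begin{equation}\label{flow}
\delta\Gamma=\tfrac12\STr(\delta P\,T),\qquad T=\Gamma''(1+P\Gamma'')^{-1}=\Gamma''-\Gamma''P\Gamma''+\ldots
\end{equation}
We apply it with $\delta P=\ell\partial_\ell P=C_\ell$ at $\tau=0$, and with $\delta P=\partial_\tau P=G^{1/\ell}$. In both cases $\delta P$ is smoothing and independent of $\Lambda$. By the spectral theorem, on smooth sections
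\begin{equation}\label{Pexp}
P\sim P_\ell+\tau G^{1/\ell}+\sum_{k\geqslant0}\frac{r^{(k)}(0)}{k!}\Lambda^{-2k-2}M^k.
\end{equation}
Hence the right hand side of \eqref{flow} is expanded by multiplying the expansions of its factors. Denote its coefficients in the two cases by $R_{i,j}$ and $\widehat R_{i,j}$. Integrating \eqref{flow} over an interval of $\ell$ or $\tau$ and comparing coefficients, we obtain
\begin{equation}\label{coef}
\ell\partial_\ell\Gamma_{i,j}+(j+1)\Gamma_{i,j+1}=R_{i,j}\quad(\tau=0),\qquad\partial_\tau\Gamma_{i,j}=\widehat R_{i,j}.
\end{equation}
In the $N$-loop part of these equations, the factors $\Gamma''$ have $N-1$ loops in total.

\begin{lemma}\label{lem3}
Consider the terms of $\Gamma^{(N)}$ with at least two legs, and also the vacuum term if $N\geqslant2$. For them $\Gamma^{(N)}_{i,j}=0$ unless $i\in\mathbb Z$ and $j+\max(i,0)\leqslant N$. If $i\geqslant0$ and $i+j=N$, then $\Gamma^{(N)}_{i,j}$ does not depend on $(\ell,\tau)$ and is a local functional of dimension $4-2i$.
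\end{lemma}
\begin{proof}
Fix $N$, $i$, and the number of legs. We first prove the following claim.

\smallskip
$(*)$ \emph{Let $j_0\geqslant0$ and $R_{i,j}=\widehat R_{i,j}=0$ for all $j\geqslant j_0$. Then $\Gamma_{i,j}=0$ for $j>j_0$, and $\Gamma_{i,j_0}$ is independent of $(\ell,\tau)$ and local of dimension $4-2i$.}
\smallskip

Independence of $\tau$ for $j\geqslant j_0$ is immediate, so let $\tau=0$. Let $k$ be the largest index with $\Gamma_{i,k}\neq0$, and suppose that $k>j_0$. By \eqref{coef}, $\Gamma_{i,k}$ is constant in $\ell$, and $\Gamma_{i,k-1}=-k\Gamma_{i,k}\ln\ell+\mathrm{const}$. This contradicts the smoothness in Lemma \ref{lem2}. Hence $\Gamma_{i,j_0+1}=0$ and $\Gamma_{i,j_0}$ is constant. It then equals $\langle\Gamma_{i,j_0}\rangle$, which is local of dimension $4-2i$. The claim is proved.

Now use induction on $N$, starting from $\Gamma^{(0)}=V$. Call $j+\max(i,0)$ the weight of $\Lambda^{2i}L^j$. The weight is subadditive under multiplication, and all terms of \eqref{Pexp} have weight zero. Only terms with at least two legs enter $\Gamma''$. So the $N$-loop right hand sides in \eqref{coef} contain only integer $i$ and weights at most $N-1$.

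If $i\notin\mathbb Z$, apply $(*)$ with $j_0=0$ and use (L1). If $i\in\mathbb Z$ and $i\leqslant N$, apply $(*)$ with $j_0=N-\max(i,0)$. If $i\geqslant N+1$, apply $(*)$ with $j_0=0$. The remaining functional has dimension at most $2-2N$. It vanishes by (L3) if it has at least two legs, and by (L1) if $N\geqslant2$.
\end{proof}

Let us collect the terms with $i\geqslant0$ and $i+j=N$, treating $\Lambda^2$ and $L$ as formal variables. Denote by $U$ the sum of those with at least two legs, and by $U_{\rm vac}$ the sum of the vacuum terms. By (L3),
\begin{equation}\label{U}
U=V+\sum_{N\geqslant1}\Big(\Gamma^{(N)}_{0,N}L^N+\Gamma^{(N)}_{1,N-1}\Lambda^2L^{N-1}\Big).
\end{equation}
Consider a product in \eqref{flow} whose factors have exponents $(i_k,j_k)$ and $N_k$ loops. Then
\[
\sum_kj_k\leqslant\sum_k\big(N_k-\max(i_k,0)\big)\leqslant N-1-\sum_ki_k,
\]
with equality throughout only if each factor has $i_k\geqslant0$ and $i_k+j_k=N_k$. Therefore the terms of \eqref{flow} with $i+j=N-1$ are obtained exactly by the substitution
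\begin{equation}\label{subst}
\Gamma''\to U'',\qquad P\to P_\ell+\tau G^{1/\ell}.
\end{equation}

The next lemma evaluates the resulting traces. For a classical pseudodifferential operator $Q$ with homogeneous symbols $\sigma_{-k}(Q)$, the residue \cite{Wod} is
\[
\res Q=\int_Xd^4x\int_{|p|=1}\frac{dS(p)}{(2\pi)^4}\,\tr\sigma_{-4}(Q)(x,p).
\]
This is the coefficient of $\ln\Lambda$ in the corresponding one-loop integral.

\begin{lemma}\label{lem4}
Let $Q$ be a product of Green's functions and differential operators, and let $Q_\ell$ be obtained by replacing each $G$ with $P_\ell$. Then $\Tr(\ell\partial_\ell Q_\ell)$ has an expansion in integer powers of $\ell$, and
\[
\langle\Tr(\ell\partial_\ell Q_\ell)\rangle=\res Q.
\]
Consequently $\Tr'Q:=\langle\Tr(Q-Q_\ell)\rangle$ is defined. If the orders of the factors add up to less than $-4$, then $\Tr'Q=\Tr Q$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem1}, in a local trivialization the symbol of $C_s$ is $s^2\widehat H(x,sp,s)$. The function $\widehat H$ is smooth and is of Schwartz class in its second argument. Let $\widehat H_k$ be its Taylor coefficients in the last argument. By \eqref{slices}, the symbol of $P_\ell$ has the semiclassical expansion
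\[
\sum_{k\geqslant2}\ell^kb_k(x,\ell p),\qquad b_k(x,\xi)=\int_0^1t^{k-1}\widehat H_{k-2}(x,t\xi)\,dt.
\]
Extending the integral to $t=+\infty$ gives a homogeneous function of degree $-k$ and changes $b_k$ by a function that decreases rapidly as $\xi\to\infty$. Since $G-P_\ell$ is smoothing, this homogeneous function is $\sigma_{-k}(G)$.

By the composition formula for symbols \cite[Chapter 4]{Zw}, the symbol of $Q_\ell$ has an expansion $\sum_k\ell^kq_k(x,\ell p)$. Here $q_k$ is smooth, and $q_k-\sigma_{-k}(Q)$ decreases rapidly at infinity. Every term of $\ell\partial_\ell Q_\ell$ contains a factor $C_\ell$. So its symbol is expanded in the Schwartz class and can be integrated termwise:
\[
\Tr(\ell\partial_\ell Q_\ell)\sim\sum_k\ell^{k-4}\int_Xd^4x\int\frac{d^4\xi}{(2\pi)^4}\,\tr\,(k+\xi\cdot\partial_\xi)q_k(x,\xi).
\]
For $k=4$ the integrand is the divergence of $\xi\tr q_4$, and Gauss's theorem gives $\res Q$. Integration in $\ell$ gives the expansion of $\Tr(Q-Q_\ell)$. If the total order is less than $-4$, the sum starts from $k\geqslant5$, and $\Tr Q_\ell\to0$.
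\end{proof}

Take the constant term of the first equation in \eqref{coef} with $i+j=N-1$. By Lemma \ref{lem2}, $\langle\ell\partial_\ell\Gamma_{i,j}\rangle=0$. Using \eqref{subst} and Lemma \ref{lem4}, we arrive at the closed equation
\begin{equation}\label{RG}
\partial_L(U+U_{\rm vac})=\tfrac12\sres\ln(1+GU''),
\end{equation}
where $\sres$ is the residue with the ghost sign, and terms with one leg are omitted. The right hand side is the coefficient of $\ln\Lambda$ in the one-loop effective action of $S_2+U$, minus the same coefficient for $S_2$.

\section{Application to the Yang--Mills theory}\label{sec4}
To solve \eqref{RG}, consider the family of actions
\begin{equation}\label{family}
S[h,Z,\widetilde Z]=\frac h{g^2}W_{-1}\big[B+g\sqrt{Z/h}\,a\big]+\frac12\|D^*a\|^2+\widetilde Z\big(D\bar c,\,Dc+g\sqrt{Z/h}\,[a,c]\big).
\end{equation}
After normalization of the fields, this is the usual background gauge action with squared coupling $g^2/h$ and gauge parameter $Z$. We quote the classical result on its one-loop divergence; see \cite{KSZ,Abbott,Grassi} for the structure and \cite{GW} for the constants. \emph{The coefficient of $\ln\Lambda$ in the one-loop effective action of \eqref{family} equals $c_2g^2/8\pi^2$ times the derivative of \eqref{family} along the vector field}
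\begin{equation}\label{oneloop}
\dot h=-\frac{11}3,\qquad\dot Z=-\frac Zh\Big(\frac{13}6-\frac Z2\Big),\qquad\dot{\widetilde Z}=-\frac{\widetilde Z}h\,\frac{3-Z}4.
\end{equation}

From now on, the dot denotes the derivative in $v=c_2g^2L/8\pi^2$. We introduce the series
\begin{equation}\label{ZY}
h=1-\frac{11}3v,\qquad\omega=\Big(\frac{10}{13}+\frac3{13}h^{13/22}\Big)^{-1},\qquad Z=h^{13/22}\omega,\qquad Y=h^{-9/44}\omega^{3/2},
\end{equation}
and the number
\begin{equation}\label{kappa}
\kappa=\frac{c_2}{16\pi^2}\int_0^\infty\Big(3\rho_1(\lambda)-\frac94\rho_1^2(\lambda)+\frac14\rho_0^2(\lambda)\Big)d\lambda.
\end{equation}
Since $\dot\omega/\omega=Z/2h$, the functions $h$ and $Z$ satisfy \eqref{oneloop}, and $\dot Y/Y=3(1+Z)/4h$. Let $\widetilde Z$ be the solution of \eqref{oneloop} with $\widetilde Z(0)=1$.

\begin{lemma}\label{lem5}
The functional $S_2+U$ is the part of $S[h,Z,\widetilde Z]+\frac12m^2\|a\|^2$ of degree at least two in $\varphi$, where $m^2=g^2\kappa\Lambda^2Y$. For a probabilistic averaging, $\kappa\geqslant3c_2/16\pi^2$.
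\end{lemma}
\begin{proof}
Equation \eqref{RG} determines $U$ order by order from $U|_{L=0}=V+\Lambda^2\Gamma^{(1)}_{1,0}$. Its part without $\Lambda^2$ is solved by \eqref{family} and \eqref{oneloop}. By (L3), the part with $\Lambda^2$ has the form $\frac12m^2\|a\|^2$. So it remains to find the initial value and the evolution of $m^2$. For this we may take $B=0$ and a constant field $a$ with commuting components.

Let $\mathrm iq_\mu$ be the joint eigenvalues of $g\ad a_\mu$, so that $\sum q^2=g^2c_2|a|^2$. At momentum $p$, the ghost block of $V''$ is $p\cdot q$. The gauge block is $V_1+V_2$, where
\[
V_1=2(p\cdot q)-p\otimes q-q\otimes p,\qquad V_2=q^2-q\otimes q.
\]
Let $\Pi_L=p\otimes p/p^2$ and $\Pi_T=1-\Pi_L$. Then $\Pi_LV_1\Pi_L=0$. After averaging over the directions of $p$,
\[
\tr\Pi_TV_2=\tfrac94q^2,\quad\tr\Pi_LV_2=\tfrac34q^2,\quad\tr(\Pi_TV_1)^2=3p^2q^2,\quad\tr\Pi_TV_1\Pi_LV_1=\tfrac34p^2q^2.
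\]
Take a gauge line $\Delta=\Delta_T\Pi_T+\Delta_L\Pi_L$ and a ghost line $\Delta_0$. The quadratic term of the one-loop integrand is $\frac12\tr\Delta V_2-\frac14\tr(\Delta V_1)^2+\frac12\Delta_0^2(p\cdot q)^2$. Its sum over $q$ and integral over $p$ is
\begin{equation}\label{mass}
\frac12g^2c_2|a|^2\int\frac{d^4p}{(2\pi)^4}\Big\{\frac94\Delta_T+\frac34\Delta_L-p^2\Big(\frac32\Delta_T^2+\frac34\Delta_T\Delta_L-\frac14\Delta_0^2\Big)\Big\}.
\end{equation}

For the initial value, use the lines $\big(\rho_\alpha(p^2/\Lambda^2)-\rho_\alpha(\ell^2p^2)\big)/p^2$. The coefficient of $\Lambda^2$ in \eqref{mass} is $\frac12g^2\kappa|a|^2$. For the evolution, normalize the fields, so that the squared mass is $\bar m^2=m^2/Z$, and put
\[
\Delta_T=\frac1{p^2+\bar m^2},\qquad\Delta_L=\frac Z{p^2+Z\bar m^2},\qquad\Delta_0=\frac1{p^2}.
\]
The coefficient of $\bar m^2/p^4$ in the braces is $-\frac94-\frac34Z^2+3+\frac34(Z+Z^2)=\frac34(1+Z)$. With the squared coupling $g^2/h$, this gives $\partial_v\ln m^2=3(1+Z)/4h$. Hence $m^2=g^2\kappa\Lambda^2Y$.

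Finally, let $\Omega_1\geqslant0$ and $\Psi=\Omega_1*(4\pi^2|x|^2)^{-1}$. By Newton's theorem,
\[
\Psi(x)=\int\frac{\Omega_1(y)\,d^4y}{4\pi^2\max(|x|,|y|)^2},
\]
so $\Psi(x)\leqslant\Psi(0)$ and $\Psi(0)\geqslant1/4\pi^2$. In momentum space, $\int\rho_1\,d\lambda=16\pi^2\Psi(0)$ and $\int\rho_1^2\,d\lambda=16\pi^2\int\Omega_1\Psi\leqslant16\pi^2\Psi(0)$. Therefore $\kappa\geqslant\frac34c_2\Psi(0)\geqslant3c_2/16\pi^2$.
\end{proof}

As a check, $\partial_v\ln(Y/Z)=(35+3Z)/12h$. This agrees with the one-loop anomalous dimension of the operator $A_\mu^2$ in linear covariant gauges \cite{Dudal}.

By Lemma \ref{lem5}, the gauge block of $U''$ at $\varphi=0$ is $K+m^2$, and the ghost block is $(\widetilde Z-1)M_0$. Here, as formal series in $v$, we define
\begin{equation}\label{calG}
K=(Z-1)(M_1-DD^*),\qquad\mathcal G=(1+G_1K)^{-1}G_1.
\end{equation}
If $G_1=M_1^{-1}$, then $\mathcal G=(ZM_1+(1-Z)DD^*)^{-1}$. We can now state the main result.

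\begin{theorem}\label{th1}
For every $n\geqslant1$, every smooth background field, and any Green's functions, there is a complete asymptotic expansion
\begin{equation}\label{main}
W_n[B,\Lambda]\sim\sum_{i\in\mathbb Z}\sum_{j=0}^{n+1}w_{n,i,j}[B]\,\Lambda^{2i}\ln^j(\Lambda/\mu),\qquad\Lambda\to+\infty,
\end{equation}
with the following properties.
\begin{enumerate}
\item If $i\geqslant0$ and $i+j>n$, then $w_{n,i,j}=0$. The only exception is $w_{n,2,n-1}$, which is a universal multiple of $\Vol X$.
\item For every $i\geqslant1$, as an identity of formal series,
\begin{equation}\label{edge}
\sum_{n\geqslant i}g^{2n}L^{n-i}\,w_{n,i,n-i}[B]=\frac{(-1)^{i+1}}{2i}\,(g^2\kappa Y)^i\,\Tr'\mathcal G^i.
\end{equation}
For $i=2$ this holds up to universal multiples of $\Vol X$. For $i\geqslant3$, $\Tr'$ is the ordinary trace.
\item If $D_\mu F_{\mu\nu}=0$, the operators $M_\alpha$ are invertible, and $G_\alpha=M_\alpha^{-1}$, then $w_{n,0,n}$ is a universal multiple of $W_{-1}[B]$.
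\item Let $\kappa\neq0$, which holds for every probabilistic averaging. Then there are two backgrounds on the same torus, both with $F=0$ and standard Green's functions, on which each coefficient $w_{n,i,n-i}$, $1\leqslant i\leqslant n$, takes different values.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Item 1.} Apply Lemmas \ref{lem2} and \ref{lem3} with $N=n+1$ and $\tau=1$. They give \eqref{main} and the bound $i+j\leqslant n+1$. The terms with $i\geqslant0$ and $i+j=n+1$ form $U_{\rm vac}$. By (L1) and (L2), only $i=0$ and $i=2$ can occur in it, and the latter terms are multiples of $\Vol X$. For $i=0$, use \eqref{RG} with $\varphi=0$ and $m=0$. Its right hand side is the difference between the one-loop vacuum divergences of $S[h,Z,\widetilde Z]$ and $S[1,1,1]$. By \eqref{oneloop}, both equal $-11c_2W_{-1}/24\pi^2$. Hence $w_{n,0,n+1}=0$.

\emph{Item 2.} Let $i\geqslant0$ and $j=n-i\geqslant0$. Integrate the second equation in \eqref{coef} over $\tau$ and use \eqref{subst}. This gives
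\begin{equation}\label{tauint}
\Gamma^{(n+1)}_{i,j}(\ell,1)=\Gamma^{(n+1)}_{i,j}(\ell,0)+\big[\Lambda^{2i}L^j\big]\,\frac12\int_0^1d\tau\,\STr\big(\partial_\tau P\,T\big),
\end{equation}
where $\varphi=0$, $T=U''(1+PU'')^{-1}$, and the square brackets extract a coefficient. Take the constant term in $\ell$. On the left we get $g^{2n}w_{n,i,j}$, because $\ln(\Lambda/\mu)=L-\ln(\mu\ell)$. By Lemma \ref{lem2}, the first term on the right gives a local functional of dimension $4-2i$. It is a multiple of $W_{-1}$ for $i=0$, a multiple of $\Vol X$ for $i=2$, and zero otherwise.

For $i\geqslant1$ only the gauge block contributes to the last term. Put $\mathcal G_\tau=(1+PK)^{-1}P$. Then $\partial_\tau\mathcal G_\tau=(1+PK)^{-1}\partial_\tau P\,(1+KP)^{-1}$ and
\[
1+PU''=(1+PK)(1+m^2\mathcal G_\tau),\qquad1+U''P=(1+m^2\mathcal G_\tau)(1+KP).
\]
Also $\partial T/\partial m^2=(1+U''P)^{-1}(1+PU'')^{-1}$. Since $\partial_\tau P$ is smoothing, the trace is cyclic, and
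\[
\frac\partial{\partial m^2}\Tr(\partial_\tau P\,T)=\Tr\big(\partial_\tau\mathcal G_\tau\,(1+m^2\mathcal G_\tau)^{-2}\big).
\]
So the coefficient of $m^{2i}$ in $\Tr(\partial_\tau P\,T)$ is $(-1)^{i+1}i^{-1}\Tr\partial_\tau(\mathcal G_\tau^i)$. Its integral over $\tau$ contains $\Tr\big(\mathcal G^i-(\mathcal G^i)_\ell\big)$, in the notation of Lemma \ref{lem4}. Taking the constant term and substituting $m^2=g^2\kappa\Lambda^2Y$, we obtain \eqref{edge}.

\emph{Item 3.} Use \eqref{tauint} with $i=0$. By \eqref{inter}, $\Pi_L=DM_0^{-1}D^*$ is an orthogonal projector commuting with $M_1$. On its range, $M_1$ equals $DD^*$ and is unitarily equivalent to $M_0$. Hence
\[
PK=(Z-1)\big(1-(1-\tau)\rho_1(\ell^2M_1)\big)(1-\Pi_L).
\]
In each order in $v$, the gauge part of the last term in \eqref{tauint} therefore equals $\Tr\phi(\ell^2M_1)-\Tr\phi(\ell^2M_0)$. Here $\phi$ is a polynomial in $\rho_1$ without a constant term, so $\phi\in\mathcal P$. The ghost part is likewise of the form $\Tr\tilde\phi(\ell^2M_0)$ with $\tilde\phi\in\mathcal P$. By Lemma \ref{lem1}, the constant terms of these traces are local of dimension four. It remains to use (L2).

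\emph{Item 4.} For a flat background with standard Green's functions, $M_1=M_0\otimes1$ and $\mathcal G=(Z^{-1}(1-\Pi_L)+\Pi_L)G_1$, where $\Pi_L=DG_0D^*$. The trace of $\mathcal G^i$ over the vector indices is $(3Z^{-i}+1)G_0^i$. Let $B$ and $B'$ be flat and have the same number of zero modes. In local parallel frames the kernels of $(\mathcal G^i)_\ell$ coincide for the two backgrounds, so they cancel in the difference. We write $G_0^i$ through the heat kernel, with the zero modes subtracted, and find from \eqref{edge}
\begin{multline}\label{diff}
\sum_{n\geqslant i}g^{2n}L^{n-i}\big(w_{n,i,n-i}[B]-w_{n,i,n-i}[B']\big)\\
=\frac{(-1)^{i+1}(g^2\kappa)^i}{2\,i!}\big(3(Y/Z)^i+Y^i\big)\int_0^\infty t^{i-1}\Theta(t)\,dt.
\end{multline}
The function $\Theta(t)=\Tr e^{-tM_0[B]}-\Tr e^{-tM_0[B']}$ is exponentially small as $t\to+0$ and as $t\to+\infty$.

All Taylor coefficients of $1-h^{13/22}$ in $v$, apart from the vanishing constant term, are positive. So positive powers of $\omega=(1-\frac3{13}(1-h^{13/22}))^{-1}$ have positive coefficients. The same is then true for $Y=h^{-9/44}\omega^{3/2}$ and $Y/Z=h^{-35/44}\omega^{1/2}$. It remains to find a pair with $\Theta>0$.

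Let $X=(\mathbb R/2\pi\mathbb Z)^4$ and $\vartheta_b(t)=\sum_{k\in\mathbb Z}e^{-t(k+b)^2}$. By Poisson summation and the Jacobi triple product,
\[
\vartheta_b(t)=\sqrt{\pi/t}\,\prod_{k\geqslant1}(1-y^{2k})(1+2y^{2k-1}\cos2\pi b+y^{4k-2}),\qquad y=e^{-\pi^2/t}.
\]
So $\vartheta_b$ strictly decreases in $b\in[0,\frac12]$. Take a regular element $\mathsf h\in\mathfrak g$ such that the non-zero eigenvalues $\pm\mathrm ib_k$ of $\ad\mathsf h$ satisfy $0<b_k\leqslant\frac14$. Put $B=\mathsf h\,dx^1$ and $B'=2\mathsf h\,dx^1$. For both, the number of zero modes of $M_0$ is the rank of $\mathfrak g$, and $\Theta=2\vartheta_0^3\sum_k(\vartheta_{b_k}-\vartheta_{2b_k})>0$.
\end{proof}

Formula \eqref{intro} is the term $L^0$ of \eqref{edge}, combined with item 1.

In \cite{IK} the background is assumed to solve the quantum equation of motion. Item 4 also holds under this assumption, and without zero modes. Take $\mathsf G=SO(3)$ and flat connections whose holonomies are diagonal matrices, that is, twisted boundary conditions \cite{tH}. The adjoint bundle splits into three real line bundles. For $B$, let them be antiperiodic in the directions $\{1\}$, $\{2\}$, $\{1,2\}$. For $B'$, take $\{1,2\}$, $\{2,3\}$, $\{1,3\}$. There are no zero modes, and $\Theta=2\vartheta_0^2\vartheta_{1/2}(\vartheta_0-\vartheta_{1/2})>0$. The constant diagonal gauge transformations preserve both connections and fix no non-zero vector of $\mathfrak g$. Hence all diagrams with one leg vanish, and the quantum equation of motion holds in every order.

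We now answer the questions of \cite{IK} for the regularization \eqref{reg} with $\kappa\neq0$.
\begin{itemize}
\item \emph{The singularities depend on the ``out'' part for every $n\geqslant2$.} This is the part of $G_1$ in the region $\mu_1|x-y|\geqslant1$, where $1/\mu_1$ is a fixed small length. The kernel of $P_\ell$ vanishes there for small $\ell$. So by \eqref{edge} the three-loop correction depends on the ``out'' part, at order $\Lambda^4$, through the term
\[
-\frac{\kappa^2\Lambda^4}4\iint_{\mu_1|x-y|\geqslant1}d^4x\,d^4y\;G^{\,ab}_{1\mu\nu}(x,y)\,G^{\,ab}_{1\mu\nu}(x,y).
\]
For general $n$, take smooth unit sections $e_1,e_2,e_3$ whose supports are more than $1/\mu_1$ apart, and add $t\sum_{k\neq l}e_k\otimes e_l$ to $G_1$. This changes only the ``out'' part. The trace $\Tr'G_1^n$ becomes a polynomial in $t$, and its coefficient at $t^n$ is $2^n+2(-1)^n$. This number is zero for $n=1$ and non-zero for all $n\geqslant2$.

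\item \emph{The singularities depend on the non-local part for every $n\geqslant1$.} The two backgrounds of item 4 have the same Seeley--DeWitt coefficients in parallel frames. Their Green's functions differ near the diagonal only by a smooth term. Yet all coefficients $w_{n,i,n-i}$ with $i\geqslant1$ differ. So none of these coefficients is the integral of a function of $F$ and its covariant derivatives.

\item \emph{The field-dependent singularities are $\Lambda^{2i}\ln^j(\Lambda/\mu)$ with $i,j\geqslant0$ and $i+j\leqslant n$.} Odd powers of $\Lambda$ never appear. For each $i=1,\ldots,n$ the bound on $j$ is attained. For example, $Y=1+\frac32v+\ldots$ and $Z=1-\frac53v+\ldots$, so the three-loop coefficient of $\Lambda^2\ln(\Lambda/\mu)$ is
\[
w_{2,1,1}=\frac{c_2\kappa}{16\pi^2}\,\Tr'\Big(\frac32G_1+\frac53G_1(M_1-DD^*)G_1\Big).
\]
\end{itemize}

Although these power singularities are non-local, they have a single local source. The next statement is an all-loop form of the tuning of a bare mass; see \cite{AI} for scalar models and \cite{IK26} for counter-vertices in the first two Yang--Mills corrections.

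\begin{theorem}\label{th2}
There are numbers $\kappa_1=\kappa,\kappa_2,\ldots$, depending only on $\mathfrak g$, $\rho_0$, and $\rho_1$, with the following property. After the replacement
\[
V\to V-\frac12\Lambda^2\sum_{N\geqslant1}g^{2N}\kappa_N\|a\|^2,
\]
the coefficient of $g^{2n}$ in $\Gamma[0;G^\Lambda]$ has, for every $n\geqslant1$, the form
\[
A_n\Lambda^4\Vol X+\sum_{j=0}^n\widetilde w_{n,j}[B]\ln^j(\Lambda/\mu)+o(1),
\]
where $A_n$ is a universal number.
\end{theorem}
\begin{proof}
Count the vertex with $\kappa_N$ as $N$ loops. Lemma \ref{lem2} remains valid, because the factor $\Lambda^2=\theta^{-2}\ell^{-2}$ supplies the missing dimension of this vertex. Equation \eqref{flow} and the proof of Lemma \ref{lem3} are unchanged.

Suppose that $\kappa_1,\ldots,\kappa_{N-1}$ are chosen so that $\Gamma''$ contains no positive powers of $\Lambda$ in fewer than $N$ loops. Then the $N$-loop right hand sides of \eqref{coef} contain none either. By $(*)$ with $j_0=0$, each positive power in $\Gamma^{(N)}$ has the form $\Lambda^{2i}$ times a local functional of dimension $4-2i$, without logarithms. By (L2), the only such vacuum term is a multiple of $\Lambda^4\Vol X$. By (L3), the only such term with at least two legs is a multiple of $\Lambda^2\|a\|^2$. The number $\kappa_N$ enters $\Gamma^{(N)}$ only through the tree term, so it can be chosen to cancel this multiple. This completes the induction.

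The part of $U$ without $\Lambda^2$ has not changed. Hence the coefficient of $\ln^{n+1}(\Lambda/\mu)$ vanishes, as in item 1 of Theorem \ref{th1}.
\end{proof}

\section{Conclusion}
We have described the singularities of the Yang--Mills effective action in every loop order. For a probabilistic averaging, the highest logarithm at each positive power of the cutoff has the non-local coefficient \eqref{edge}. One mass counter-vertex, whose coefficients contain no logarithms, restores the purely logarithmic structure conjectured in \cite{IK}. The flat examples do not contradict the gauge invariance proved there. They display the dependence on boundary conditions, which the local expansion \eqref{FS} does not see.

The effect is not specific to the torus. On $\mathbb R^4$ one may regularize the volume by replacing $g$ with $g\chi(x)$ in the vertices, where $\chi\in C_0^\infty(\mathbb R^4)$. All diagrams then lie in a compact set. The proofs of Lemmas \ref{lem1}--\ref{lem4} apply, with $\chi$ admitted into local functionals as a scalar of dimension zero, and the one-loop mass term acquires the factor $\chi^2$. So the bound $i+j\leqslant n+1$ persists, and for $n\geqslant3$ the coefficient of $\Lambda^{2n}$ is $(-1)^{n+1}\kappa^n\Tr(\chi G_1\chi)^n/2n$. For even $n$ and $\kappa,\chi\neq0$, it is non-zero for any background and any Green's function.

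Several points lie outside our results. We assumed smooth averaging kernels and the form \eqref{reg}, so the non-smooth deformations of \cite{IK20,IK22} are not covered. We did not compute the universal numbers in item 3 of Theorem \ref{th1}, and we do not claim that they are non-zero. Finally, Theorem \ref{th2} removes the power singularities but does not assert that the Slavnov--Taylor identities are restored.

\end{document}
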